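\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\HN}{\mathsf H_N}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\topic}[1]{\par\medskip\noindent\emph{#1}\ }

\title[A sharp criterion for wetting]{A sharp criterion for the wetting
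transition of gradient interfaces with arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider real-valued gradient interfaces on $\Z^d$ above an attractive hard
wall. The potential is uniformly convex, and the couplings are the step
probabilities of an arbitrary symmetric random walk. We prove that a wetting
transition occurs at positive attraction if and only if the expected number of
returns of the walk by time $n$ grows at least like $\log n$. In the plane this
means that the couplings have a finite second moment. In particular, there are
rough interfaces with no wetting transition. For Gaussian interfaces we also
locate the critical pinning strength: if $G(\mu)$ is the resolvent of the walk
at the origin, then
\[
 \frac1{\eps_c}=\sup_{0<\mu<1}\sqrt{\frac{2\log(1/\mu)}{G(\mu)}}+O(1),
\]
with an error bounded uniformly over all walks and all dimensions.
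\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\topic{Interfaces above an attractive wall.}
Let $d\ge1$, and let $p$ be a symmetric probability distribution on $\Z^d$, with
$p(0)=0$, whose support generates $\Z^d$. We impose no moment or regularity
condition on $p$. Let $V\in C^2(\R)$ be even, with
\begin{equation}\label{eq:V}
 V(0)=0,\qquad 1\le V''\le L<\infty.
\end{equation}
Any positive lower bound on $V''$ can be made equal to one by rescaling the
heights. For finite $\Lambda\subset\Z^d$ and $\ph\in\R^\Lambda$, extended by
zero outside $\Lambda$, put
\[
 H_\Lambda(\ph):=\frac12\sum_{x,y\in\Z^d}p(y-x)V(\ph_y-\ph_x).
\]
The interface $\ph$ lies above a hard wall. The wall attracts it through a
measure $\omega$ from one of the two standard families
\begin{equation}\label{eq:omega}
 \omega=\eps\delta_0\quad(\text{$\delta$-pinning}),
 \qquad
 \omega(\dd t)=(e^b-1)\mathbf 1_{[0,w]}(t)\,\dd t\quad(\text{square well}),
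\end{equation}
where $\eps,b\ge0$ and the width $w>0$ is fixed. With
$\nu_\omega(\dd t):=\mathbf 1_{\{t>0\}}\dd t+\omega(\dd t)$ and
$\Lambda_N:=\{0,\dots,N-1\}^d$, the partition function and the free energy are
\begin{equation}\label{eq:f}
 Z_\Lambda^\omega:=\int e^{-H_\Lambda(\ph)}\prod_{x\in\Lambda}\nu_\omega(\dd\ph_x),
 \qquad
 f(\omega):=\lim_{N\to\infty}N^{-d}\log\frac{Z_{\Lambda_N}^\omega}{Z_{\Lambda_N}^0}.
\end{equation}
The free energy is nonnegative and nondecreasing in $\eps$ or $b$, and it is
positive for strong attraction. The model has a \emph{wetting transition} if
$f$ vanishes for some nonzero attraction, so that the entropic repulsion of the
wall overcomes a weak reward. For $\delta$-pinning this means that
$\eps_c:=\inf\{\eps:f(\eps\delta_0)>0\}$ is positive. See
\cite{Bolthausen,Velenik06} for surveys.

\topic{Existence of the transition.}
For nearest-neighbour couplings the answer depends on the dimension. In $d=1$
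the contacts form a renewal process and the transition is well understood
\cite{Fisher,DGZ}. Bolthausen, Deuschel and Zeitouni \cite{BDZ00} proved that
the Gaussian model has
\[
 \eps_c=0\qquad\text{for }d\ge3.
\]
Their treatment of the square well was corrected by Coquille and Mi{\l}o\'s
\cite{CM}, and Giacomin and Lacoin \cite{GL} found the behaviour of the free
energy for a weak square well. Caputo and Velenik \cite{CV}, adapting an argument
of Chalker \cite{Chalker}, proved that
\[
 \eps_c>0\qquad\text{for }d=2,
\]
and noted that their proof applies under \eqref{eq:V}. They also showed that the
potential $V(t)=|t|$ gives a transition in every dimension.

Thus the nearest-neighbour Gaussian model has a transition exactly when the
underlying walk is recurrent, that is, when the free interface is rough. For
long-range couplings, entropic repulsion has been studied in the transient case
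\cite{BDZ95}, and the roughness of long-range chains in \cite{CDL}, among other
works. To our knowledge, the existence of the wetting transition has remained
open for such models, even on the line, where the renewal structure is lost.

We settle this question for all couplings, and the dividing line is not
recurrence. Let $(S_n)$ be the walk with step distribution $p$ started at zero,
and put $\Gamma_n:=\sum_{k=0}^n\PP(S_k=0)$. We prove that there is a wetting
transition if and only if
\begin{equation}\label{eq:criterion}
 \liminf_{n\to\infty}\frac{\Gamma_n}{\log n}>0.
\end{equation}
The planar nearest-neighbour model therefore lies on the borderline. For Gaussian
interfaces we also determine $1/\eps_c$ up to an absolute additive constant.

\topic{The force at the minimum.}
Both results are proved through the free interface seen from its minimum, which
is a hard-wall law pinned at one site. By monotonicity, the mean force with which
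this interface pulls on its lowest point bounds the mean force on any contact
with the wall. A balance of forces then shows that $1/\eps_c$ is at most the
force at the minimum.

The closest earlier argument is that of \cite{CV}, which uses a planar bound from
\cite{DMRR} on the mean height next to a pinned site. Pinned hard-wall laws
describe the neighbourhood of an extremum of the planar Gaussian free field in
the work of Biskup and Louidor \cite{BiskupLouidor}, and of rough fractional
Brownian motion in the work of M\"onch \cite{Moench}. Two techniques of
Section~\ref{sec:balance} appear in \cite{Moench}: the comparison of such laws by
total positivity, and integration by parts across the faces of the orthant.
Raising a pinned field until the wall constraint becomes likely is a known device
\cite{Velenik09}, and the symmetry \eqref{eq:Ksym} is a form of the shift
identity used for Pickands constants \cite{DY}. Our lower bound on $f$ applies
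Jensen's inequality to a shifted field, as is common in this subject; compare
\cite{GL}.

\topic{Organisation of the paper.}
The precise statements are in Section~\ref{sec:results}. The criterion is proved
in Section~\ref{sec:A}, and the formula for the Gaussian critical point in
Section~\ref{sec:B}.

\section{Main results}\label{sec:results}

\subsection{The wetting criterion}

Put $\Psi(\theta):=\sum_xp(x)(1-\cos\theta\cdot x)$. On $[-\pi,\pi]^d$ this
function vanishes only at zero. For $\mu>0$, let
\begin{equation}\label{eq:G}
 G(\mu):=\sum_{n\ge0}\frac{\PP(S_n=0)}{(1+\mu)^{n+1}}
 =\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\dd\theta}{\mu+\Psi(\theta)},
\end{equation}
and define
\begin{equation}\label{eq:s}
 s(\mu):=\sqrt{\frac{2\log(1/\mu)}{G(\mu)}}\quad(0<\mu<1),
 \qquad
 s_*:=\sup_{0<\mu<1}s(\mu)\in(0,\infty].
\end{equation}

We parametrise both families in \eqref{eq:omega} in the same way. For
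$\omega\ne0$, let $\lambda(\omega)$ be the unique $\lambda>0$ with
$\lambda\int e^{\lambda t}\omega(\dd t)=1$. Explicitly,
\[
 \lambda(\omega)=\frac1\eps
 \qquad\text{and}\qquad
 \lambda(\omega)=-\frac1w\log(1-e^{-b}),
\]
respectively. In each family $\lambda(\omega)$ decreases from $\infty$ to $0$ as
the attraction grows. Having fixed the family, put
$\lambda_c:=\sup\{\lambda(\omega):f(\omega)>0\}$. There is a wetting transition
exactly when $\lambda_c<\infty$, and $\lambda_c=1/\eps_c$ for $\delta$-pinning.

For $N\ge2$, let $\T_N:=(\Z/N\Z)^d$ and $p_N(x):=\sum_{z\in\Z^d}p(x+Nz)$. Put
\[
 \HN(\ph):=\frac12\sum_{x,y\in\T_N}p_N(y-x)V(\ph_y-\ph_x),
 \qquad
 \Phi(\ph):=-\partial_0\HN(\ph)=\sum_{y\in\T_N}p_N(y)V'(\ph_y-\ph_0).
\]
Let $\PP_N$ be the law on $\{\ph\in\R^{\T_N}:\ph_0=0\}$ with density proportional
to $e^{-\HN}$. It is invariant under each rerooting map
$\ph\mapsto\ph_{x+\cdot}-\ph_x$. Hence $\PP_N(\,\cdot\mid\ph\ge0)$ is the law of
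the free interface seen from its almost surely unique minimiser.

\begin{definition}[Force at the minimum]
Put $m_N:=\EE_N[\Phi\mid\ph\ge0]$ and
$m_*:=\liminf_{N\to\infty}m_N\in[0,\infty]$.
\end{definition}

\begin{maintheorem}\label{thm:A}
Assume \eqref{eq:V}, and fix either family in \eqref{eq:omega}.
\begin{enumerate}[label=\textup{\textbf{(A.\arabic*)}},leftmargin=*]
\item \emph{Criterion.} There is a wetting transition if and only if
$m_*<\infty$, and this holds if and only if \eqref{eq:criterion} holds.

\item \emph{Bounds on the critical point.} There is $C<\infty$, depending only on
$L$ and, for the square well, on $w$, such that
\begin{equation}\label{eq:chain}
 s_*-C\le\lambda_c\le m_*\le\sqrt{2L}\,(s_*+9).
\end{equation}

\item \emph{Dependence on the dimension.} For $d\ge3$ there is no transition. For
$d=2$ there is one if and only if $\sum_x|x|^2p(x)<\infty$. For $d=1$ there is
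one if $x^2p(x)$ is bounded, and there is none if $x^2p(x)\to\infty$ as
$|x|\to\infty$.
\end{enumerate}
\end{maintheorem}

In particular, the chain with $p(x)\asymp|x|^{-\alpha}$, $\alpha>1$, has a wetting
transition if and only if $\alpha\ge2$.

\begin{remark}[Roughness without wetting]
Take $p(x)$ proportional to $|x|^{-4}$ on $\Z^2\setminus\{0\}$, or to
$x^{-2}\log(2+|x|)$ on $\Z\setminus\{0\}$. In both cases
$\Psi(\theta)\le C|\theta|^d\log(2+1/|\theta|)$, so $1/\Psi$ is not integrable
and the walk is recurrent. The variance of the free Gaussian interface thus
diverges with the volume. Nevertheless, (A.3) gives $f(\omega)>0$ for every
$\omega\ne0$.
\end{remark}

\subsection{The Gaussian critical point}

\begin{maintheorem}\label{thm:B}
Let $V(t)=t^2/2$. There is an absolute constant $C$ with the following
properties.
\begin{enumerate}[label=\textup{\textbf{(B.\arabic*)}},leftmargin=*]
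\item \emph{Location of the transition.} For every $d$ and every $p$,
\[
 s_*-C\le\frac1{\eps_c}\le m_*\le s_*+C.
\]

\item \emph{Spread-out couplings.} If $d=2$ and $p$ has covariance matrix
$\sigma^2\mathrm{Id}$, then
\[
 \bigl|1/\eps_c-2\sqrt\pi\,\sigma\bigr|\le C.
\]
If $d=1$ and $p$ is uniform on $\{\pm1,\dots,\pm R\}$, then
$\bigl|1/\eps_c-2\sqrt{\log R}\bigr|\le C$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Part (B.1) gives $\eps_c\sim1/s_*$ along any sequence of walks for which $s_*$ is
finite and tends to infinity. It does not give the exact value of $\eps_c$ for a
fixed walk. Together with \eqref{eq:chain}, it also locates the critical depth of
the square well: if $s_*<\infty$, then $1-e^{-b_c}$ equals $e^{-ws_*}$ up to a
factor bounded above and below in terms of $w$ alone.
\end{remark}

\section{The wetting criterion: proof of Theorem~\ref{thm:A}}\label{sec:A}

After some preliminaries we prove the three inequalities in \eqref{eq:chain}
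separately. A balance of forces gives $\lambda_c\le m_*$. An exponential tilt,
combined with a volume bound for the resistance metric, controls $m_*$ by $s_*$.
A shifted massive field then gives $\lambda_c\ge s_*-C$. Parts (A.1) and (A.3)
follow from estimates on $G$.

\subsection{Preliminary results}

Write $\PP_\Lambda^\omega$ for the Gibbs measure normalised by
$Z_\Lambda^\omega$. Let $Q_\Lambda(x,y):=\mathbf 1_{\{x=y\}}-p(y-x)$ for
$x,y\in\Lambda$, and define $Q_N$ on $\T_N$ in the same way from $p_N$. Then
$Q_\Lambda$ is positive definite, the kernel of $Q_N$ consists of the constants,
and
\[
 Q_\Lambda\le\operatorname{Hess}H_\Lambda\le LQ_\Lambda,
 \qquad
 Q_N\le\operatorname{Hess}\HN\le LQ_N.
\]
All densities below therefore have Gaussian tails, which justifies the
differentiations and integrations by parts. Put
\[
 k_x:=\sum_{y\notin\Lambda}p(y-x)\quad(x\in\Lambda),
 \qquad
 \kappa_\Lambda:=\sum_{x\in\Lambda}k_x.
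\]
Since $\kappa_\Lambda=\sum_zp(z)|\Lambda\setminus(\Lambda-z)|$, dominated
convergence gives $\kappa_{\Lambda_N}=o(N^d)$.

Expanding in paths of the walk shows that
$(Q_\Lambda+\mu)^{-1}(x,x)\le G(\mu)$. On the torus, put
\[
 G_N(\mu,x):=(Q_N+\mu)^{-1}(0,x)
 =N^{-d}\sum_\theta\frac{\cos\theta\cdot x}{\mu+\Psi(\theta)},
\]
where $\theta$ runs over $(2\pi/N)\Lambda_N$. The path expansion and convergence
of Riemann sums give
\begin{equation}\label{eq:GN}
 G_N(\mu,x)\ge0,\qquad \sum_xG_N(\mu,x)=\frac1\mu,\qquad
 G(\mu)\le G_N(\mu,0)\xrightarrow[N\to\infty]{}G(\mu).
\end{equation}

We need two classical inequalities.

\begin{lemma}[{\cite[Theorem~2.2]{KR}}]\label{lem:order}
Let $B$ be a finite set and let $J_{xy}\ge0$. For $i=1,2$, let $P_i$ be a
probability measure on $\R^B$ proportional to
\[
 \exp\Bigl(-\sum_{x,y\in B}J_{xy}V(\ph_y-\ph_x)\Bigr)
 \prod_{x\in B}\zeta_{i,x}(\ph_x)\bigl(\dd\ph_x+\delta_0(\dd\ph_x)\bigr).
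\]
Suppose that, for some $t$ and every $x$, the function $\zeta_{2,x}$ vanishes on
$(-\infty,t]$, while on $(t,\infty)$ the function $\zeta_{1,x}$ is positive and
$\zeta_{2,x}/\zeta_{1,x}$ is nondecreasing. Then $P_2$ stochastically dominates
$P_1$.
\end{lemma}

Indeed, convexity of $V$ and the hypothesis on the weights show that the
densities satisfy
$f_2(\ph\vee\ph')f_1(\ph\wedge\ph')\ge f_2(\ph)f_1(\ph')$, which is the
hypothesis of the cited theorem. Boundary values enter through the weights. Since
$u\mapsto V(u-\eta)-V(u-\eta')$ is nondecreasing for $\eta\le\eta'$, raising
boundary values multiplies the weights by nondecreasing functions.

\begin{lemma}[{\cite[Theorems~4.1 and~4.3]{BL}}]\label{lem:BL}
Let $\ph$ have density $e^{-\mathcal H}$ on $\R^B$, where
$\operatorname{Hess}\mathcal H\ge A$ for a constant positive definite matrix $A$.
Then $\Var\ph_x\le A^{-1}(x,x)$. Moreover, if $e^{-U}$ is the density of $\ph_x$,
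then $t\mapsto U(t)-t^2/(2A^{-1}(x,x))$ is convex.
\end{lemma}

The next lemma bounds the cost of adding a mass, uniformly in $p$. Put
\[
 Z_{\Lambda,\mu}:=\int_{\R^\Lambda}e^{-H_\Lambda(\ph)-\mu|\ph|^2/2}\,\dd\ph,
 \qquad
 c(\mu):=3\mu+\tfrac12\mu G(\mu)\log(1/\mu).
\]

\begin{lemma}\label{lem:mass}
For every finite $\Lambda$ and $0<\mu\le1$,
\[
 \log Z_\Lambda^0\le\log Z_{\Lambda,\mu}+|\Lambda|\,c(\mu).
\]
\end{lemma}

\begin{proof}
Apply to the walk a real linear functional that is injective on $\Z^d$, and
condition on the absolute values of the resulting steps. Erd\H{o}s's
Littlewood--Offord inequality \cite{Erdos} states that a sum of $n$ nonzero reals
with independent uniform signs vanishes with probability at most
$2^{-n}\binom n{\lfloor n/2\rfloor}\le(n+1)^{-1/2}$. Hence, for $0<t\le1$,
\[
 G(t)\le\sum_{k\ge1}k^{-1/2}(1+t)^{-k}\le\sqrt{\pi/\log(1+t)}\le3t^{-1/2}.
\]
Also, $tG(t)$ is increasing by \eqref{eq:G}. Using the first fact on $(0,\mu^2]$
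and the second on $[\mu^2,\mu]$ gives $\int_0^\mu G(t)\,\dd t\le2c(\mu)$.

The measure normalised by $Z_{\Lambda,t}$ is centred, so Lemma~\ref{lem:BL} gives
$-\partial_t\log Z_{\Lambda,t}\le|\Lambda|G(t)/2$. Integrate over $(0,\mu)$ and
use $Z_\Lambda^0\le Z_{\Lambda,0}$.
\end{proof}

We can now check the properties of $f$ stated after \eqref{eq:f}. Since
$V(t-t')\le V(t)+V(t')$ for $t,t'\ge0$, we have
$Z_{\Lambda\cup\Lambda'}^\omega\ge Z_\Lambda^\omega Z_{\Lambda'}^\omega$ for
disjoint sets. Tiling by smaller cubes and singletons shows that
$N^{-d}\log Z_{\Lambda_N}^\omega$ converges to its supremum.
Lemma~\ref{lem:mass} with $\mu=1$ gives
$Z_\Lambda^0\le(\sqrt{2\pi}\,e^3)^{|\Lambda|}$, so $f$ is well defined. It is
positive for strong attraction because $Z_\Lambda^\omega$ is at least
$\eps^{|\Lambda|}$, respectively $(we^{b-V(w)})^{|\Lambda|}$.

\subsection{The balance of forces at the wall}\label{sec:balance}

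For $x\in\Lambda$ and $t\ge0$, define
\[
 q_x(t):=\frac1{Z_\Lambda^\omega}\int e^{-H_\Lambda(\ph)}\Big|_{\ph_x=t}
 \prod_{y\in\Lambda\setminus\{x\}}\nu_\omega(\dd\ph_y),
 \qquad
 \Phi_x(\ph):=\sum_{y\in\Z^d}p(y-x)V'(\ph_y-\ph_x).
\]
Under $\PP_\Lambda^\omega$, the height $\ph_x$ has law $q_x(t)\nu_\omega(\dd t)$.
Since $\Phi_x=-\partial_xH_\Lambda$, the ratio $q_x'(t)/q_x(t)$ is the mean of
$\Phi_x$ when $\ph_x$ is held at $t$.

\begin{lemma}\label{lem:force}
For every $\omega$ in \eqref{eq:omega}, every finite $\Lambda$, every
$x\in\Lambda$ and every $t\ge0$,
\[
 q_x'(t)\le m_*q_x(t).
\]
\end{lemma}

\begin{proof}
Translate so that $x=0$, and put $B:=\Lambda\setminus\{0\}$. When $\ph_0$ is held
at $t$, the field on $B$ has single-site measure $\nu_\omega$, boundary value $t$
at the origin, and boundary value zero outside $\Lambda$. Raise all boundary
values to $t$, and replace $\nu_\omega$ by Lebesgue measure on $(t,\infty)$. The
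density of $\nu_\omega$ is nonincreasing on $(0,\infty)$, so the field increases
stochastically by Lemma~\ref{lem:order}. After subtracting $t$, the new field has
law $\PP_B^0$. Since $\Phi_0$ is nondecreasing in each $\ph_y$ with $y\ne0$,
including the boundary values,
\[
 \frac{q_0'(t)}{q_0(t)}\le F:=\sum_{y\in B}p(y)\,\EE_B^0V'(\ph_y).
\]

Now let $N$ be so large that $\Lambda$ embeds in $\T_N$. Under
$\PP_N(\,\cdot\mid\ph\ge0)$, condition on the heights outside $B$. They are
nonnegative. By Lemma~\ref{lem:order}, lowering them all to zero decreases the
conditional mean of $\Phi$. Hence $m_N\ge F_N$, where $F_N$ is defined like $F$
with $p_N$ in place of $p$. The total coupling of $y\in B$ to the boundary is
$1-\sum_{z\in B}p_N(z-y)$. Thus $F_N$ depends only on the finitely many numbers
$p_N(z-y)$, $y,z\in\Lambda$, and these converge to $p(z-y)$. As $Q_B$ is positive
definite, dominated convergence gives $F_N\to F$. Therefore $F\le m_*$.
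\end{proof}

\begin{proposition}\label{prop:wet}
If $\lambda(\omega)>m_*$, then $f(\omega)=0$.
\end{proposition}

\begin{proof}
Put $I:=\int e^{m_*t}\omega(\dd t)$. The hypothesis says that $m_*I<1$. Fix
$r\in[0,1]$, and define $q_x$ using the attraction $r\omega$, which again belongs
to \eqref{eq:omega}. Lemma~\ref{lem:force} gives $q_x(t)\le e^{m_*t}q_x(0)$ and
$q_x'(t)\le m_*e^{m_*t}q_x(0)$. Consequently,
\[
 \EE_\Lambda^{r\omega}\Phi_x
 =\int q_x'\,\dd\nu_{r\omega}
 =-q_x(0)+r\int q_x'\,\dd\omega
 \le-(1-m_*I)\,q_x(0).
\]
Since $V'$ is odd, the forces between sites of $\Lambda$ cancel in pairs, and
$\sum_{x\in\Lambda}\Phi_x=-\sum_{x\in\Lambda}k_xV'(\ph_x)$. It follows that
\begin{equation}\label{eq:balance}
 (1-m_*I)\sum_{x\in\Lambda}q_x(0)
 \le\sum_{x\in\Lambda}k_x\,\EE_\Lambda^{r\omega}V'(\ph_x)
 \le L\sum_{x\in\Lambda}k_x\,\EE_\Lambda^0\ph_x,
\end{equation}
where the last step uses Lemma~\ref{lem:order}.

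Integration by parts over the orthant gives
$\EE_\Lambda^0[\ph_x\partial_xH_\Lambda]=1$. Moreover,
$\sum_x\ph_x\partial_xH_\Lambda\ge\sum_xk_x\ph_x^2$, because $tV'(t)\ge t^2$.
Thus $\sum_xk_x\EE_\Lambda^0\ph_x^2\le|\Lambda|$. By Cauchy--Schwarz, the right
side of \eqref{eq:balance} is at most $L\sqrt{\kappa_\Lambda|\Lambda|}$. Hence
\[
 \frac{\dd}{\dd r}\log Z_\Lambda^{r\omega}
 =\sum_{x\in\Lambda}\int q_x\,\dd\omega
 \le I\sum_{x\in\Lambda}q_x(0)
 \le\frac{LI}{1-m_*I}\sqrt{\kappa_\Lambda|\Lambda|}.
\]
Integrate over $r\in[0,1]$ and use $\kappa_{\Lambda_N}=o(N^d)$.
\end{proof}

\subsection{Bounding the force at the minimum}

In this subsection $s_*<\infty$ and $N$ is fixed. For $x\in\T_N$, put
\[
 a(x):=N^{-d}\sum_{\theta\ne0}\frac{1-\cos\theta\cdot x}{\Psi(\theta)}.
\]
Then $2a(x)$ is the effective resistance between $0$ and $x$. Explicitly,
Cauchy--Schwarz in Fourier coordinates gives
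\begin{equation}\label{eq:resistance}
 2a(x)=\max\{v_x^2:v_0=0,\ \langle v,Q_Nv\rangle\le1\}.
\end{equation}
The choice $v=\mathbf 1_{\{x\}}$ shows that $a(x)\ge1/2$ for $x\ne0$.

\begin{lemma}\label{lem:volume}
We have
$\displaystyle\sum_{x\ne0}\exp\bigl(-\tfrac12(s_*+8)^2a(x)\bigr)\le\tfrac14$.
\end{lemma}

\begin{proof}
By \eqref{eq:s} and \eqref{eq:GN}, $1/\mu\le\exp(s_*^2G_N(\mu,0)/2)$ for every
$\mu>0$. The map $\mu\mapsto G_N(\mu,0)$ is a decreasing bijection of
$(0,\infty)$. Given $r>0$, choose $\mu$ with $G_N(\mu,0)=r+2/s_*^2$. The Fourier
formulas show that $G_N(\mu,0)-G_N(\mu,x)\le a(x)$. Hence $a(x)\le r$ implies
$G_N(\mu,x)\ge2/s_*^2$. Summing over $x$, we obtain
\[
 \#\{x:a(x)\le r\}\le\frac{s_*^2}{2\mu}\le2s_*^2e^{s_*^2r/2}.
\]
Put $\beta:=(s_*+8)^2/2$ and $\gamma:=\beta-s_*^2/2=8s_*+32$. Since
$s_*\le\gamma$ and $2\beta\le\gamma^2$,
\[
 \sum_{x\ne0}e^{-\beta a(x)}
 =\int_{1/2}^\infty\beta e^{-\beta r}\,\#\{x\ne0:a(x)\le r\}\,\dd r
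 \le\frac{2\beta s_*^2}{\gamma}e^{-\gamma/2}
 \le\gamma^3e^{-\gamma/2}\le32^3e^{-16}<\frac14.\qedhere
\]
\end{proof}

Consider a density proportional to $e^{-\mathcal H}$ on $\{\ph_0=0\}$, where
$\mathcal H-\HN$ is linear. For every $v$ with $v_0=0$, integration by parts in
the direction $v$ gives
\begin{equation}\label{eq:ibp}
 \EE\,\partial_v\mathcal H=0,\qquad
 \Cov(\ph_x,\partial_v\mathcal H)=v_x,\qquad
 \Var(\partial_v\mathcal H)=\EE\,\partial_v^2\mathcal H\le L\langle v,Q_Nv\rangle.
\end{equation}
Write $\bar\ph:=N^{-d}\sum_x\ph_x$. For $s\ge0$, let $\PP_{N,s}$ be the
probability measure proportional to $e^{s\bar\ph}\,\PP_N$.

\begin{lemma}\label{lem:tilt}
For every $s\ge0$,
\[
 m_N\le s+\sqrt{L/\PP_{N,s}(\ph\ge0)}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:order} gives $m_N\le\EE_{N,s}[\Phi\mid\ph\ge0]$. Apply
\eqref{eq:ibp} with $\mathcal H=\HN-s\bar\ph$ and
$v=\mathbf 1_{\T_N\setminus\{0\}}$. Since $\HN$ is invariant under the addition
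of constants, $\partial_v\mathcal H=\Phi-s(1-N^{-d})$. Also,
$\langle v,Q_Nv\rangle\le1$. Thus, under $\PP_{N,s}$, the variable $\Phi$ has
mean at most $s$ and variance at most $L$. The claim follows from
Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{prop:minimum}
For every $N\ge2$, we have $m_N\le\sqrt{2L}\,(s_*+9)$.
\end{proposition}

\begin{proof}
Fix $s>0$ and $x\ne0$, and put $K(t):=\log\EE_Ne^{s\bar\ph-t\ph_x}$. Rerooting at
$x$ preserves $\PP_N$ and sends $\bar\ph$ to $\bar\ph-\ph_x$. Therefore
\begin{equation}\label{eq:Ksym}
 K(s)=K(0).
\end{equation}
The second derivative $K''(t)$ is the variance of $\ph_x$ under a linear tilt of
$\PP_N$. By \eqref{eq:ibp} and Cauchy--Schwarz,
$v_x^2\le K''(t)\,L\langle v,Q_Nv\rangle$ whenever $v_0=0$. Hence
$K''\ge2a(x)/L$ by \eqref{eq:resistance}. Together with \eqref{eq:Ksym}, this
gives
\[
 \PP_{N,s}(\ph_x<0)\le\EE_{N,s}e^{-s\ph_x/2}
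 =e^{K(s/2)-K(0)}\le e^{-s^2a(x)/(4L)}.
\]
For $s=\sqrt{2L}\,(s_*+8)$, Lemma~\ref{lem:volume} and a union bound give
$\PP_{N,s}(\ph\ge0)\ge3/4$. Now apply Lemma~\ref{lem:tilt}.
\end{proof}

\subsection{Localisation by a shifted massive field}

\begin{proposition}\label{prop:local}
There is $C_1<\infty$, depending only on $L$ and, for the square well, on $w$,
such that, for every $\mu\in(0,1)$ and $\omega\neq0$,
\[
 \lambda(\omega)\le s(\mu)-C_1\quad\Longrightarrow\quad f(\omega)\ge\mu.
\]
\end{proposition}

\begin{proof}
Write $s:=s(\mu)$, $g:=G(\mu)$ and $M:=L+1$. Then $g\ge1/2$ and
$\mu=e^{-s^2g/2}$. The hypothesis forces $s\ge C_1$, so we may assume that $s$ is
large in terms of $L$.

\topic{The trial field.}
Let $\psi$ have density $\mathsf Z_{N,\mu}^{-1}\exp(-\HN(\psi)-\mu|\psi|^2/2)$ on
$\R^{\T_N}$. This law is translation invariant and symmetric. Let $e^{-U}$ be the
density of $\psi_0$, and put $g_N:=G_N(\mu,0)$. Then $U$ is even and
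\[
 1/g_N\le U''\le M.
\]
The lower bound is Lemma~\ref{lem:BL}. The upper bound holds because $U''(t)$ is
the conditional mean of $\partial_0^2\HN+\mu$ given $\psi_0=t$, minus a
conditional variance.

Put $h:=(s-1)^2g/2$. Choose $u>0$ with $U(u)=U(0)+h$, and set
\[
 \ell:=U'(u),\qquad q:=e^{-U(u)}.
\]
These three numbers depend on $N$. From $U'(0)=0$, the identity
$((U')^2)'=2U'U''$ and $\int e^{-U}=1$, we obtain
\[
 \frac{2h}{g_N}\le\ell^2\le2Mh\le Ms^2g,\qquad
 u\le g_N\ell,\qquad
 q\ge\frac{e^{-h}}{\sqrt{2\pi g_N}}\ge\frac{\mu e^{sg/2}}{\sqrt{2\pi g_N}}.
\]
Put $y:=sg\ge s/2$, so that $c(\mu)=\mu(3+y^2/4)$. Since $g_N\to g$, for large $N$
we have $\ell\ge s-2$ and
\[
 \mu g_N\ell\le2\sqrt M\,y^2e^{-y/2},
 \qquad
 \frac q{2\ell^2}\ge\frac{\mu e^{y/2}}{12My^2}.
\]
Thus, if $C_1$ is large enough in terms of $L$, then for all large $N$,
\begin{equation}\label{eq:parameters}
 \ell\ge s-2\ge2M,\qquad \mu g_N\le\frac1\ell,\qquad
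 \frac q{2\ell^2}\ge c(\mu)+\mu.
\end{equation}
The trial field is $\ph:=\psi+u$. The density of $\ph_0$ at $t$ is $e^{-U(u-t)}$,
and
\begin{equation}\label{eq:density}
 qe^{\ell t-Mt^2/2}\le e^{-U(u-t)}\le qe^{\ell t},\qquad t\in\R.
\end{equation}

\topic{The variational bound.}
Let $\tau(t)$ be either $t^+$ or $|t|$, acting on configurations coordinatewise.
Below we choose a positive function $W$ on $\R$, with $\log W$ of at most linear
growth, such that $\tau$ maps the measure $W(t)\,\dd t$ to $\nu_\omega$. Identify
$\Lambda=\Lambda_N$ with $\T_N$. Then
$Z_\Lambda^\omega=\int_{\R^\Lambda}e^{-H_\Lambda(\tau\xi)}\prod_xW(\xi_x)\,\dd\xi$.
Jensen's inequality with respect to the law of $\ph$ gives
\begin{equation}\label{eq:jensen}
 \log Z_\Lambda^\omega\ge\log\mathsf Z_{N,\mu}
 +\EE[\HN(\ph)-H_\Lambda(\tau\ph)]+N^d\,\EE\log W(\ph_0).
\end{equation}
Here we used $\HN(\psi)=\HN(\ph)$ and dropped the nonnegative mass term.

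To compare the boundary conditions, write $[z]\in\Lambda$ for the reduction of
$z$ modulo $N$. Then
\[
 \HN(\xi)-H_\Lambda(\xi)
 =\frac12\sum_{x\in\Lambda,\,z\notin\Lambda}p(z-x)V(\xi_{[z]}-\xi_x)
  -\sum_{x\in\Lambda}k_xV(\xi_x).
\]
By symmetry of $p$ and $V(t-t')\le L(t^2+t'^2)$, each of the two terms lies
between zero and $L\sum_xk_x\xi_x^2$. The second moment of $\ph_0$ is bounded in
$N$. Replacing $H_\Lambda$ by $\HN$ in \eqref{eq:jensen} therefore costs
$O(\kappa_\Lambda)=o(N^d)$. In the same way, Jensen's inequality and
Lemma~\ref{lem:BL} give
$\log\mathsf Z_{N,\mu}\ge\log Z_{\Lambda,\mu}-Lg\kappa_\Lambda$. By
Lemma~\ref{lem:mass},
\[
 f(\omega)\ge\limsup_{N\to\infty}\Delta_N-c(\mu),
 \qquad
 \Delta_N:=N^{-d}\,\EE[\HN(\ph)-\HN(\tau\ph)]+\EE\log W(\ph_0).
\]
In view of \eqref{eq:parameters}, it remains to show that
$\Delta_N\ge q/(2\ell^2)$ for large $N$.

\topic{The case of $\delta$-pinning.}
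Take $\tau(t)=t^+$, with $W(t)=1$ for $t>0$ and $W(t)=\eps\ell e^{\ell t}$ for
$t\le0$. By \eqref{eq:density} and \eqref{eq:parameters},
\[
 \rho:=\PP(\ph_0<0)\ge q\int_0^\infty e^{-\ell t}(1-Mt^2/2)\,\dd t
 \ge\frac q{2\ell}.
\]
Given $\ph_0<0$, the negative part $\ph_0^-$ has density proportional to
$e^{-U(u+t)}$, and $U'(u+t)\ge\ell$ for $t\ge0$. It is therefore stochastically
dominated by an exponential variable of rate $\ell$. Thus
\[
 \EE\ph_0^-\le\rho/\ell,\qquad \EE(\ph_0^-)^2\le2\rho/\ell^2.
\]
We have $\ph^+=\ph+\ph^-$, and $\langle v,Q_Nv\rangle\le|v|^2$ for $v\ge0$.
Taylor's formula gives
\[
 \HN(\ph^+)\le\HN(\ph)+\langle\nabla\HN(\ph),\ph^-\rangle+\tfrac L2|\ph^-|^2.
\]
Integration by parts gives $\EE[\ph_0^-(\partial_0\HN(\ph)+\mu\psi_0)]=-\rho$.
Moreover, $\psi_0=-u-\ph_0^-$ on $\{\ph_0<0\}$. Using translation invariance,
$u\le g_N\ell$ and \eqref{eq:parameters}, we find
\begin{align*}
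 N^{-d}\,\EE[\HN(\ph)-\HN(\ph^+)]
 &\ge\rho-\mu u\,\EE\ph_0^--(\mu+L/2)\,\EE(\ph_0^-)^2\\
 &\ge\rho\Bigl(1-\mu g_N-\frac{L+2}{\ell^2}\Bigr)
  \ge\rho\Bigl(1-\frac2\ell\Bigr).
\end{align*}
On the other hand,
$\EE\log W(\ph_0)=\rho\log(\eps\ell)-\ell\,\EE\ph_0^-\ge\rho(\log(\eps\ell)-1)$.
If $C_1\ge5$, then $1/\eps\le s-5\le\ell-3$, and so
$\log(\eps\ell)\ge1-1/(\eps\ell)\ge3/\ell$. Altogether,
$\Delta_N\ge\rho/\ell\ge q/(2\ell^2)$.

\topic{The case of the square well.}
Take $\tau(t)=|t|$ and
$W(t)=\exp(b\mathbf 1_{\{|t|\le w\}})/(1+e^{-2\ell t})$. For $t>0$, the sum
$W(t)+W(-t)$ is the density of $\nu_\omega$, as required. We have
$\HN(\tau\ph)\le\HN(\ph)$ and $\int_\R e^z\log(1+e^{-2z})\,\dd z=\pi$. Hence
\eqref{eq:density} gives
\[
 \Delta_N\ge b\,\PP(0\le\ph_0\le w)-\EE\log(1+e^{-2\ell\ph_0})
 \ge\frac q\ell\Bigl(be^{-Mw^2/2}(e^{\ell w}-1)-\pi\Bigr).
\]
Now $b\ge1-e^{-b}=e^{-w\lambda(\omega)}$ and $\lambda(\omega)\le\ell+2-C_1$. Thus
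$b(e^{\ell w}-1)\ge e^{w(C_1-2)}(1-e^{-w})$. If $C_1$ is large in terms of $L$
and $w$, the bracket is at least one, and $\Delta_N\ge q/\ell\ge q/(2\ell^2)$.
\end{proof}

\subsection{Assembly of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:local} gives $\lambda_c\ge s(\mu)-C_1$ for every
$\mu\in(0,1)$. Propositions~\ref{prop:wet} and~\ref{prop:minimum} give the other
two inequalities in \eqref{eq:chain}. This proves (A.2). In particular,
$\lambda_c$, $m_*$ and $s_*$ are all finite or all infinite.

By the strong Markov property, the expected number of visits to zero during any
$n$ consecutive times is at most $\Gamma_n$. Since $(1+1/n)^n\ge2$ and
$(1+1/n)^{n+1}\le4$, the series in \eqref{eq:G} gives
\[
 \Gamma_n/4\le G(1/n)\le2\Gamma_n.
\]
The function $G$ is decreasing and is at least $1/2$ on $(0,1)$. Hence
$s_*<\infty$ is equivalent to \eqref{eq:criterion}, which proves (A.1).

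We turn to (A.3). For $d\ge3$, the bound $\Psi(\theta)\ge c|\theta|^2$ makes $G$
bounded, so $s_*=\infty$. Suppose that $d=2$ and $p$ has a finite second moment,
or that $d=1$ and $x^2p(x)$ is bounded. Then $1-\cos t\le\min\{2,t^2/2\}$ gives
$\Psi(\theta)\le C|\theta|^d$. Hence $G(\mu)\ge c\log(1/\mu)$ and $s_*<\infty$.

Next let $d=2$ and let the second moment be infinite. The matrices
$\Sigma_R:=\sum_{|x|\le R}p(x)xx^{\mathsf T}$ increase with $R$, are eventually
positive definite, and have diverging trace. Thus $\det\Sigma_R\to\infty$. For
$|\theta|\le1/R$ we have $\Psi(\theta)\ge\theta\cdot\Sigma_R\theta/4$, and
elsewhere $\Psi$ is bounded away from zero. Therefore
\[
 \limsup_{\mu\downarrow0}\frac{G(\mu)}{\log(1/\mu)}
 \le\frac1{\pi\sqrt{\det\Sigma_R}}.
\]
Letting $R\to\infty$ gives $s_*=\infty$. Finally, if $d=1$ and
$x^2p(x)\to\infty$, the terms with $1\le|\theta x|\le2$ show that
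$\Psi(\theta)/|\theta|\to\infty$ as $\theta\to0$. Again $G(\mu)=o(\log(1/\mu))$,
and $s_*=\infty$.
\end{proof}

\section{The Gaussian critical point: proof of Theorem~\ref{thm:B}}\label{sec:B}

Let $V(t)=t^2/2$, so that $L=1$. Our task is to remove the factor $\sqrt2$ from
Proposition~\ref{prop:minimum}. This factor comes from a union bound over
variables $\ph_x$ of variance $2a(x)$. We split $\ph_x$ into a massive part of
variance $a(x)$ and a remainder. The union bound is applied only to the massive
part. The remainder has polynomial metric entropy, uniformly in the walk, and is
controlled by chaining.

\subsection{Decomposition by mass}

Fix $N$, and assume $s_*<\infty$. Under $\PP_N$ the field is centred Gaussian with
$\Cov(\ph_x,\ph_y)=a(x)+a(y)-a(x-y)$. Averaging over $y$ gives
$\Cov(\ph_x,\bar\ph)=a(x)$. Hence the tilt by $e^{s\bar\ph}$ adds the drift $sa$,
and
\begin{equation}\label{eq:drift}
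 \PP_{N,s}(\ph\ge0)=\PP_N\bigl(\ph_x\ge-s\,a(x)\text{ for every }x\bigr).
\end{equation}

For $g>0$, define $\mu_g$ by $G_N(\mu_g,0)=g$. The Fourier multipliers
$1/(\mu_g+\Psi)$ increase with $g$. There is thus a centred Gaussian family
$(\psi^g_x)_{g>0,\,x\in\T_N}$, with independent increments in $g$, such that
\[
 \EE[\psi_x^g\psi_y^{g'}]=G_N(\mu_{g\wedge g'},x-y).
\]
As $g\to\infty$, the martingale $\psi^g-\psi_0^g$ converges in $L^2$ to a field
$\ph$ with law $\PP_N$. The field $\chi^g:=\ph-\psi^g+\psi_0^g$ is independent of
$\psi^g$. Its canonical metric $D_g(x,y):=\|\chi_x^g-\chi_y^g\|_2$ satisfies
\begin{equation}\label{eq:metric}
 \tfrac12D_g(x,y)^2=a(x-y)-g+G_N(\mu_g,x-y)
 =N^{-d}\sum_{\theta\ne0}
 \frac{\mu_g\,(1-\cos\theta\cdot(x-y))}{\Psi(\theta)(\mu_g+\Psi(\theta))}.
\end{equation}

\subsection{Entropy of the remainder}

\begin{lemma}\label{lem:net}
Let $g>0$ and $0<\eta\le1$. The set $B_g:=\{x:a(x)\le g\}$ has an
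$\eta\sqrt g$-net for $D_g$ with at most $129\eta^{-4}$ points.
\end{lemma}

\begin{proof}
Let $\{0,x_1,\dots,x_n\}\subset B_g$ be maximal among the subsets that contain
zero and whose pairwise distances exceed $\eta\sqrt g$. Such a set is a net, so it
suffices to show that $n\le128\eta^{-4}$.

Write $\mu:=\mu_g$. Let $X$ be the continuous-time walk on $\T_N$ with generator
$-Q_N$, and let $T$ be an independent exponential time of rate $\mu$. Starting
from zero, the walk spends expected time $G_N(\mu,x)$ at $x$ before $T$. It
therefore hits $x$ before $T$ with probability $G_N(\mu,x)/g$. Since
$a(x_i)\le g$, the first identity in \eqref{eq:metric} gives
\[
 \frac{G_N(\mu,x_i)}g\ge\frac{D_g(0,x_i)^2}{2g}\ge\frac{\eta^2}2.
\]
We have $\EE\cos\theta\cdot(X_t-X_0)=e^{-t\Psi(\theta)}\ge1-t\Psi(\theta)$. The
second identity in \eqref{eq:metric} therefore gives
\[
 \EE D_g(X_0,X_t)^2\le2t\mu g.
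\]

Let $A_i\subset\T_N$ be the closed $D_g$-ball of radius $\eta\sqrt g/2$ about
$x_i$. These balls are disjoint. Start the walk at $x_i$, and let
$t\le\eta^2/(16\mu)$. Markov's inequality gives $\PP(X_t\in A_i)\ge1/2$, and also
$\PP(T>t)\ge1/2$. By the strong Markov property, the walk started at zero spends
in $A_i$, before $T$, an expected time of at least
\[
 \frac{\eta^2}2\cdot\frac14\cdot\frac{\eta^2}{16\mu}=\frac{\eta^4}{128\mu}.
\]
The sum of these $n$ expected times is at most $\EE T=1/\mu$.
\end{proof}

Put $Y(g,x):=\ph_x-\psi_x^g=\chi_x^g-\psi_0^g$, and write $Y_x:=Y(a(x),x)$ for
$x\ne0$.

\begin{lemma}\label{lem:remainder}
There is an absolute constant $C_2$ such that, for every $r>0$,
\[
 \EE\max_{x:\,r\le a(x)\le2r}|Y_x|\le C_2\sqrt r,
\]
where an empty maximum is zero.
\end{lemma}

\begin{proof}
Let $r\le a(x)\le2r$. Since $\Var\chi_x^g\le\Var\ph_x=2a(x)$, we have
$\Var Y_x\le3a(x)\le6r$. Fix $\eta\in(0,1]$ and put
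$n:=\lceil\eta^{-2}\rceil\le2\eta^{-2}$. One of the $n$ numbers $g=r(1+j/n)$,
$1\le j\le n$, satisfies $0\le g-a(x)\le\eta^2r$. For this $g$,
\[
 \|Y_x-Y(g,x)\|_2=\sqrt{g-a(x)}\le\eta\sqrt r.
\]
Since $x\in B_g$, the net of Lemma~\ref{lem:net} contains a point $x'$ with
\[
 \|Y(g,x)-Y(g,x')\|_2=D_g(x,x')\le\eta\sqrt{2r}.
\]
The variables $Y_x$ in question are thus covered by at most $258\eta^{-6}$ balls
of radius $3\eta\sqrt r$ in $L^2$. Dudley's inequality \cite[Theorem~1.3.3]{AT}
bounds the expected maximum of a centred Gaussian family by an absolute multiple
of $\int_0^\infty\sqrt{\log\mathcal N(\delta)}\,\dd\delta$, where
$\mathcal N(\delta)$ is its covering number at radius $\delta$ in $L^2$. Apply
this to the variables $\pm Y_x$. The integral is at most an absolute multiple of
$\sqrt r$.
\end{proof}

\subsection{Assembly and spread-out couplings}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
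By \eqref{eq:chain}, part (B.1) reduces to the bound $m_*\le s_*+C$ when
$s_*<\infty$. For $x\ne0$ we have $\ph_x=\psi_x^{a(x)}+Y_x$, and the first summand
has variance $a(x)$. The Gaussian tail bound and Lemma~\ref{lem:volume} give
\[
 \PP\bigl(\psi_x^{a(x)}<-(s_*+8)a(x)\text{ for some }x\ne0\bigr)\le\frac14.
\]
Recall that $a(x)\ge1/2$. Lemma~\ref{lem:remainder} with $r=2^j$ and Markov's
inequality give
\[
 \PP\bigl(|Y_x|>20C_2\,a(x)\text{ for some }x\ne0\bigr)
 \le\frac1{20}\sum_{j\ge-1}2^{-j/2}\le\frac14.
\]
By \eqref{eq:drift}, $\PP_{N,s}(\ph\ge0)\ge1/2$ for $s=s_*+8+20C_2$.
Lemma~\ref{lem:tilt} now gives $m_N\le s_*+10+20C_2$ for every $N$. This proves
(B.1).

For (B.2) it remains to evaluate $s_*$. Let $d=2$ and let the covariance matrix be
$\sigma^2\mathrm{Id}$. Then $\sigma^2\ge1/2$ and
$\Psi(\theta)\le\sigma^2|\theta|^2/2$. Integration over $|\theta|\le\pi$ gives
\[
 G(\mu)\ge\frac1{2\pi\sigma^2}\log\Bigl(1+\frac{\pi^2\sigma^2}{2\mu}\Bigr)
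 \ge\frac{\log(1/\mu)}{2\pi\sigma^2}.
\]
Since $\Psi(\theta)\sim\sigma^2|\theta|^2/2$ at zero, the ratio of the two ends of
this inequality tends to one as $\mu\downarrow0$. Hence $s_*=2\sqrt\pi\,\sigma$.

Finally, let $p$ be uniform on $\{\pm1,\dots,\pm R\}$. Then
$\Psi(\theta)\asymp\min\{R^2\theta^2,1\}$ on $[-\pi,\pi]$, with absolute
constants. The function $\hat p:=1-\Psi$ has mean zero and mean square $1/(2R)$ on
this interval. From the identity
\[
 \frac1{\mu+\Psi}=\frac1{1+\mu}+\frac{\hat p}{(1+\mu)^2}
 +\frac{\hat p^{\,2}}{(1+\mu)^2(\mu+\Psi)},
\]
and from the contribution of $|\theta|\le\sqrt\mu/R$ to \eqref{eq:G}, we obtain
\[
 \max\Bigl\{\frac1{1+\mu},\frac c{R\sqrt\mu}\Bigr\}
 \le G(\mu)\le1+\frac C{R\sqrt\mu},\qquad0<\mu<1.
\]
Let $R$ be large. At $\mu=(R^{-1}\log R)^2$, the upper bound gives
$s(\mu)^2\ge4\log R-O(\log\log R)$. For $\mu\ge(R\log R)^{-2}$, the first lower
bound gives $s(\mu)^2\le4\log(R\log R)+1$. For smaller $\mu$, the second gives
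$s(\mu)^2\le CR\sqrt\mu\log(1/\mu)=O(1)$. Thus $s_*=2\sqrt{\log R}+o(1)$ as
$R\to\infty$. Since $s_*$ is finite for each $R$, this proves (B.2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry},
Springer, 2007.

\bibitem{BiskupLouidor} M.~Biskup and O.~Louidor, Full extremal process, cluster
law and freezing for the two-dimensional discrete Gaussian free field,
\emph{Adv. Math.} 330 (2018), 589--687.

\bibitem{Bolthausen} E.~Bolthausen, Localization-delocalization phenomena for
random interfaces, \emph{Proceedings of the ICM 2002}, Vol.~III,
arXiv:math/0304366.

\bibitem{BDZ95} E.~Bolthausen, J.-D. Deuschel and O.~Zeitouni, Entropic repulsion
of the lattice free field, \emph{Comm. Math. Phys.} 170 (1995), 417--443.

\bibitem{BDZ00} E.~Bolthausen, J.-D. Deuschel and O.~Zeitouni, Absence of a
wetting transition for a pinned harmonic crystal in dimensions three and larger,
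\emph{J. Math. Phys.} 41 (2000), 1211--1223.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, On extensions of the Brunn--Minkowski
and Pr\'ekopa--Leindler theorems, including inequalities for log concave
functions, and with an application to the diffusion equation,
\emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CV} P.~Caputo and Y.~Velenik, A note on wetting transition for gradient
fields, \emph{Stochastic Process. Appl.} 87 (2000), 107--113.

\bibitem{Chalker} J.~T. Chalker, The pinning of an interface by a planar defect,
\emph{J. Phys. A} 15 (1982), L481--L485.

\bibitem{CDL} L.~Coquille, P.~Dario and A.~Le~Ny, Quantitative delocalisation for
the Gaussian and $q$-SOS long-range chains, arXiv:2412.15782 (2024).

\bibitem{CM} L.~Coquille and P.~Mi{\l}o\'s, Note on
Bolthausen--Deuschel--Zeitouni's paper on the absence of a wetting transition for
a pinned harmonic crystal in dimensions three and larger, arXiv:1703.01479
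(2017).

\bibitem{DGZ} J.-D. Deuschel, G.~Giacomin and L.~Zambotti, Scaling limits of
equilibrium wetting models in $(1+1)$-dimension, \emph{Probab. Theory Related
Fields} 132 (2005), 471--500.

\bibitem{DY} A.~B. Dieker and B.~Yakir, On asymptotic constants in the theory of
extremes for Gaussian processes, \emph{Bernoulli} 20 (2014), 1600--1619.

\bibitem{DMRR} F.~Dunlop, J.~Magnen, V.~Rivasseau and P.~Roche, Pinning of an
interface by a weak potential, \emph{J. Stat. Phys.} 66 (1992), 71--98.

\bibitem{Erdos} P.~Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull.
Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{Fisher} M.~E. Fisher, Walks, walls, wetting, and melting, \emph{J. Stat.
Phys.} 34 (1984), 667--729.

\bibitem{GL} G.~Giacomin and H.~Lacoin, Disorder and wetting transition: the
pinned harmonic crystal in dimension three or larger, \emph{Ann. Appl. Probab.}
28 (2018), 577--606.

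\bibitem{KR} S.~Karlin and Y.~Rinott, Classes of orderings of measures and related
correlation inequalities. I. Multivariate totally positive distributions,
\emph{J. Multivariate Anal.} 10 (1980), 467--498.

\bibitem{Moench} C.~M\"onch, Local structure at the maximum and sharp persistence
asymptotics of rough fractional Brownian motion, arXiv:2607.21374 (2026).

\bibitem{Velenik06} Y.~Velenik, Localization and delocalization of random
interfaces, \emph{Probab. Surv.} 3 (2006), 112--169.

\bibitem{Velenik09} Y.~Velenik, Wetting of gradient fields: pathwise estimates,
\emph{Probab. Theory Related Fields} 143 (2009), 379--399.

\end{thebibliography}

\end{document}
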